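\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{eucal}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\newcommand{\cA}{\mathcal A}\newcommand{\cB}{\mathcal B}\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}\newcommand{\cE}{\mathcal E}\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}\newcommand{\cS}{\mathcal S}\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}\newcommand{\cW}{\mathcal W}\newcommand{\cX}{\mathcal X}
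\newcommand{\cY}{\mathcal Y}\newcommand{\cZ}{\mathcal Z}
\newcommand{\Q}{\mathbb Q}\newcommand{\PP}{\mathbb P}
\newcommand{\id}{\mathrm{id}}\newcommand{\sat}{\mathrm{sat}}
\newcommand{\Cat}{\mathrm{Cat}}\newcommand{\Mot}{\mathrm{Mot}}
\newcommand{\Perf}{\mathrm{Perf}}\newcommand{\Zig}{\mathrm{Zig}}
\newcommand{\dn}{\mathbin{\downarrow}}
\DeclareMathOperator{\Fun}{Fun}\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Tot}{Tot}
\DeclareMathOperator{\rk}{rk}\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\cofib}{cofib}

\begin{document}

\title{Noncommutative motives and universal saturated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which families of smooth and proper stable $\infty$-categories over a finitely generated field of characteristic zero occur as semiorthogonal components of a single such category. This happens exactly when their diagonal dimensions are bounded and their noncommutative motives are direct summands of the motive of one smooth and proper category. In particular, one smooth projective variety carries every exceptional collection of a given length, and one variety contains every phantom over $\overline{\Q}$ of a given dimension. The main ingredient is a lifting theorem: there is a single functor under which all objects of a given category, with classes in a finitely generated subgroup of $K_0$, are images of exceptional objects. We also show that nonnegative real-valued functionals on To\"en's secondary Grothendieck group depend only on motives.
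\end{abstract}

\maketitle
{\small\tableofcontents}

\section{Introduction}

This paper studies how far a smooth and proper stable $\infty$-category is controlled by its noncommutative motive. Over a finitely generated field of characteristic zero, we prove that the motive and one numerical invariant are the only obstructions to fitting infinitely many such categories inside a single one. We first recall the question in secondary $K$-theory that leads to this result, and then compare the result with the embedding theorems of Orlov \cite{Orlov} and Efimov \cite{Efimov}.

\subsection{Secondary $K$-theory and noncommutative motives}

Let $k$ be a field and let $\Cat^\sat(k)$ be the $\infty$-category of saturated, that is, smooth and proper, $k$-linear stable $\infty$-categories. A fully faithful functor in $\Cat^\sat(k)$ is the inclusion of a semiorthogonal component, and we call it an \emph{embedding}. To\"en's secondary $K$-theory of $k$ is the Waldhausen $K$-theory of $\Cat^\sat(k)$ with embeddings as cofibrations. Its group of components $K_0^{(2)}(k)$ receives the universal invariant that is additive for semiorthogonal decompositions, a construction that goes back to Bondal, Larsen, and Lunts \cite{BLL}.

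Hoyois, Scherotzke, and Sibilla \cite{HSS} approximate this Waldhausen $\infty$-category by a stable one, through the functor
\[
\cU\colon\Cat^\sat(k)\to\Mot^\sat(k)
\]
to Kontsevich's noncommutative motives. They define the secondary Chern character on the $K$-theory of $\Mot^\sat(k)$, and they raise the question of how good the approximation is \cite[Remark 6.18]{HSS}.

At first sight, the motive forgets most of a category. All categories with a full exceptional collection of length $r$ have the same motive, although for $r\geq3$ they vary in moduli of unbounded dimension. There are also nonzero \emph{phantoms}, by which we mean saturated categories whose motive is zero \cite{GO,Krah}.

\subsection{Universal categories}

If $\cA$ embeds in $\cZ$, then $\cU(\cA)$ is a direct summand of $\cU(\cZ)$, and $\dim\cA\leq\dim\cZ$. Here $\dim$ is the diagonal dimension of Ballard and Favero \cite{BF}, which counts the cones needed to build the identity functor from functors that factor through $\Perf(k)$ (Definition~\ref{dfn:dim}). Our main result says that there are no other constraints on the components of a fixed category, provided that this category is large enough.

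\begin{theorem}[see Theorem~\ref{thm:main}]\label{thm:intro-main}
Let $k$ be a finitely generated field of characteristic zero and let $(\cA_i)$ be any family of saturated categories over $k$. The following are equivalent:
\begin{enumerate}
\item There is a saturated category in which every $\cA_i$ embeds.
\item The numbers $\dim\cA_i$ are bounded, and there is a saturated category $\cB$ such that every $\cU(\cA_i)$ is a direct summand of $\cU(\cB)$.
\end{enumerate}
Given $\cB$ as in \textup{(2)}, the category in \textup{(1)} can be chosen with a semiorthogonal decomposition into copies of $\cB$ and $\Perf(k)$.
\end{theorem}

Condition (2) places no bound on the size of the $\cA_i$. Their generators may have endomorphism algebras of any dimension, spread over any range of degrees, with structure constants of any height. The theorem can be compared with Higman's construction of a finitely presented group that contains all the others \cite{Higman}. It already has strong consequences when $\cB$ is zero or a product of copies of $\Perf(k)$.

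\begin{corollary}[see Corollaries~\ref{cor:collections}, \ref{cor:phantoms}, and \ref{cor:algebras}]
Fix $r\geq1$ and $d\geq 0$.
\begin{enumerate}
\item For $k$ as above, there is a smooth projective rational variety over $k$ on which every exceptional collection of length $r$ in a proper $k$-linear category is realized.
\item There is a smooth projective rational variety $X$ over $\Q$ such that every phantom over $\overline{\Q}$ of dimension at most $d$ embeds in $\Perf(X_{\overline{\Q}})$.
\item There is a finite poset whose derived category over $\Q$ contains that of every finite-dimensional $\Q$-algebra with semisimple quotient $\Q^r$ and global dimension at most $d$.
\end{enumerate}
\end{corollary}

The closest earlier results treat one category at a time. Orlov \cite{Orlov} realizes each exceptional collection on a variety built from that collection. Efimov \cite{Efimov} embeds each phantom in a category with a full exceptional collection, which again depends on the phantom. On a fixed variety, Ma, Xiong, and Yang \cite{MXY} have recently found infinitely many pairwise inequivalent phantoms, all on Krah's surface. What Theorem~\ref{thm:intro-main} adds is a single target for all the categories that the two necessary conditions allow.

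Part of the argument also gives information on the comparison map of \cite{HSS}.

\begin{theorem}[see Theorem~\ref{thm:states}]
Let $k$ be any field and let $\mu\colon K_0^{(2)}(k)\to\mathbb R$ be a group homomorphism that is nonnegative on classes of saturated categories. Then $\mu$ vanishes on the kernel of $K_0^{(2)}(k)\to K_0(\Mot^\sat(k))$.
\end{theorem}

We do not compute this kernel. In particular, we do not know whether every phantom has class zero in $K_0^{(2)}(k)$.

\subsection{The structure of the paper}

\subsubsection{Gluing and motives}
In Section~\ref{sec:gluing}, we embed a category $\cA$ as in Theorem~\ref{thm:intro-main}(2) in a category obtained from $\cB$ by a bounded number of gluings. The gluing functors depend on $\cA$, but their classes in $K_0$ can be controlled. The idea of applying Thomason's results on dense subcategories \cite{Thomason} to the diagonal is due to Efimov \cite{Efimov}. The last gluing is modeled on the ideal point gluing of curves studied by Alexeev and Kuznetsov \cite{AK}.

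\subsubsection{The lifting theorem}
The dependence on $\cA$ is removed by the following theorem, which is the core of the paper.

\begin{theorem}[see Theorem~\ref{thm:lifting}]\label{thm:intro-lifting}
Let $\cC$ be a saturated category over a finitely generated field of characteristic zero and let $\Pi\subset K_0(\cC)$ be a finitely generated subgroup. There are a saturated category $\cY$ with a full exceptional collection and a functor $\Theta\colon\cY\to\cC$ such that every object with class in $\Pi$ is the image under $\Theta$ of an exceptional object.
\end{theorem}

The difficulty is that objects of $\cC$ are solutions of equations, and a functor has to respect these equations identically. We handle them topologically. In Section~\ref{sec:cubical}, we write a complex of rational representations of a poset as the chains on a diagram of subcomplexes of a cubical grid, so that the equations follow from $\partial^2=0$. The constant sheaf on this diagram is exceptional, but the size of the grid is unbounded.

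In Section~\ref{sec:lifting}, we fold grids of all sizes into one saturated category by placing their cells at the integral points of $(\PP^1)^N$. This is a derived form of a classical device in representation theory, in which summands are kept apart by the eigenvalues of an operator \cite{Brenner}. The folded object can still be translated in $(\PP^1)^N$, and one more gluing makes it exceptional again. A second use of the folding removes a restriction on homological amplitude.

\subsubsection{Universal categories}
In Section~\ref{sec:universal}, we apply Theorem~\ref{thm:intro-lifting} to categories of functors. This produces one gluing that contains all gluings with a given class in $K_0$, and Theorem~\ref{thm:intro-main} follows.

\subsection{Terminology and notation}
A \emph{category over $k$} is a small, idempotent complete, $k$-linear stable $\infty$-category. Functors between such categories are exact and $k$-linear, and $\Hom$ and $\End$ denote mapping complexes. Gradings are homological. We identify an object of $\cA$ with a functor $\Perf(k)\to\cA$. The object is \emph{exceptional} if this functor is fully faithful. A category is \emph{exceptional} if it is proper and has a full exceptional collection. Exceptional categories are saturated, and tensor products preserve exceptional categories and embeddings.

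If $\cA$ and $\cB$ are saturated, so is $\Fun(\cA,\cB)\simeq\cA^{\mathrm{op}}\otimes\cB$, and every $F\colon\cA\to\cB$ has a left adjoint $F^l$ and a right adjoint $F^r$ \cite[\S4.3]{HSS}. We call $\cA$ a \emph{retract} of $\cB$ if $\id_\cA$ factors through $\cB$. This is the case if $\cA$ embeds in $\cB$. The spectrum of maps from $\cU(\cA)$ to $\cU(\cB)$ is the connective $K$-theory of $\Fun(\cA,\cB)$ \cite[Remark 6.14]{HSS}. Hence $\cU(\cA)$ is a direct summand of $\cU(\cB)$ if and only if $\id_\cA$ has the same class in $K_0(\Fun(\cA,\cA))$ as a functor that factors through $\cB$.

For classes of objects $\cX$ and $\cX'$, we write $\cX*\cX'$ for the class of $y$ that fit in a cofiber sequence $x\to y\to x'$ with $x\in\cX$ and $x'\in\cX'$. This operation is associative, and $\cX^{*n}$ denotes its $n$th power. An extension of retracts of objects of $\cX$ and $\cX'$ is a retract of an object of $\cX*\cX'$.

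Finally, $\cL=\Perf(\PP^1)$, and $\cO_a\in\cL$ is the skyscraper sheaf at the point $a$. We write $\cL_0\subset\cL$ for the thick subcategory generated by $\cO_0$, $\tau\colon\cL\to\cL$ for pushforward along $a\mapsto a+1$, and $\Gamma$ for derived global sections.

\section{Gluing and motives}\label{sec:gluing}

In this section $k$ is an arbitrary field.

\subsection{Comma categories}
Given functors $F\colon\cA\to\cD$ and $G\colon\cB\to\cD$, let $F\dn G$ be the category of triples $(a,b,\phi\colon Fa\to Gb)$. When $G$ or $F$ is the identity, we write $F\dn\cD$ or $\cD\dn G$. Mapping complexes are given by
\begin{equation}\label{eqn:hom}
\Hom\big((a,b,\phi),(a',b',\phi')\big)\simeq\Hom(a,a')\times_{\Hom(Fa,Gb')}\Hom(b,b').
\end{equation}
The cofiber sequences $(0,b,0)\to(a,b,\phi)\to(a,0,0)$ define a semiorthogonal decomposition of $F\dn G$ with components $\cA$ and $\cB$.

We use two standard facts \cite[\S4]{KL}, \cite[\S3]{Orlov}. First, if $\cA$, $\cB$, and $\cD$ are saturated, then so is $F\dn G$. It is exceptional if moreover $\cA$ and $\cB$ are. Second, every two-term semiorthogonal decomposition of a saturated category is of this form. In particular, a category with a full exceptional collection of length $r\geq1$ is equivalent to $u\dn\cC$, where $\cC$ has a full exceptional collection of length $r-1$ and $u\in\cC$.

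The next lemma is immediate from the definition and \eqref{eqn:hom}.

\begin{lemma}\label{lem:comma}
Whenever the compositions make sense:
\begin{enumerate}
\item If $i$ and $j$ are embeddings, then $Fi\dn Gj$ embeds in $F\dn G$.
\item If $H$ is an embedding, then $HF\dn HG\simeq F\dn G$.
\item If $H$ has a right adjoint, then $HF\dn G\simeq F\dn H^rG$.
\end{enumerate}
\end{lemma}

\subsection{Dimension}

\begin{definition}\label{dfn:dim}
Let $\cA$ be saturated. An endofunctor of $\cA$ has \emph{rank one} if it is of the form $x\circ\xi$, with $\xi\colon\cA\to\Perf(k)$ and $x\in\cA$. Let $\cR$ be the class of these functors. The \emph{dimension} $\dim\cA$ is the least $d\geq0$ such that $\id_\cA$ is a retract of an object of $\cR^{*(d+1)}$.
\end{definition}

The dimension is finite, because $\cR$ generates $\cA^{\mathrm{op}}\otimes\cA$ as a thick subcategory. A finite sum of rank one functors is a retract of a rank one functor. It follows that $\dim$ is the diagonal dimension of \cite{BF}, and that
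\[
\dim(\cA\times\cA')=\max(\dim\cA,\dim\cA').
\]
If $\cA$ is a retract of $\cB$, then $\dim\cA\leq\dim\cB$. A full exceptional collection of length $r\geq 1$ gives $\dim\cA\leq r-1$. For a smooth projective variety $X$, one has $\dim\Perf(X)\leq2\dim X$ \cite{BF}.

We need a form of Thomason's argument that keeps track of the number of cones.

\begin{lemma}\label{lem:thomason}
Let $\cS$ be a class of objects in a category $\cC$, closed under shifts, such that every object of $\cC$ is a retract of an object of $\cS^{*n}$. If $[x]=[y]$ in $K_0(\cC)$, then $x\in\{y\}*\cS^{*4n}$.
\end{lemma}

\begin{proof}
Since $x$ and $y[2]$ have the same class, there are objects $t_1,t_2,t_3$ and cofiber sequences
\[
t_1\to x\oplus t_2\to t_3,\qquad t_1\to y[2]\oplus t_2\to t_3
\]
by \cite[Lemma 2.4]{Thomason}. After adding summands to $t_1$ and $t_3$, and both of them to $t_2$, we may assume that $t_1,t_3\in\cS^{*n}$. The two middle terms then lie in $\cS^{*2n}$. We conclude with the cofiber sequences
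\[
y\to t_2[-1]\to(y[2]\oplus t_2)[-1],\qquad t_2[-1]\to x\to x\oplus t_2.\qedhere
\]
\end{proof}

\begin{corollary}\label{cor:cover}
Let $\cC$ be saturated and let $\Pi\subset K_0(\cC)$ be a finitely generated subgroup. There is a functor from an exceptional category to $\cC$ whose essential image contains every object with class in $\Pi$.
\end{corollary}

\begin{proof}
Write $\id_\cC$ as a retract of an iterated extension of functors $x_i\circ\xi_i$, $1\leq i\leq n$. Choose objects $x_{n+1},\dots,x_t$ whose classes generate $\Pi$. Let $\pi_1\colon\Perf(k)^t\to\cC$ be the functor defined by the $x_i$, and let $\cS$ be its essential image. Then $\cS$ satisfies the hypothesis of Lemma~\ref{lem:thomason}, and every class in $\Pi$ is represented in $\cS$. So every object with class in $\Pi$ lies in $\cS^{*(4n+1)}$.

Define $\pi_{j+1}\colon\pi_1\dn\pi_j\to\cC$ inductively by $(a,b,\phi)\mapsto\cofib(\phi)$. The source of $\pi_j$ is exceptional and its essential image is $\cS^{*j}$.
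\end{proof}

\subsection{From motives to retracts}

\begin{proposition}\label{prop:retract}
Let $\cA$ and $\cB$ be saturated, with $\dim\cA\leq d$ and $\cU(\cA)$ a direct summand of $\cU(\cB)$. There are categories $\cC_0=\cB,\cC_1,\dots,\cC_{4d+4}$ and objects $u_j\in\cC_j$ such that
\[
\cC_{j+1}=u_j\dn\cC_j,\qquad[u_j]=0\in K_0(\cC_j),
\]
and $\cA$ is a retract of $\cC_{4d+4}$.
\end{proposition}

\begin{proof}
Let $\cS\subset\Fun(\cA,\cA)$ be the class of rank one functors $x\circ\xi$ with $[x]=0$. Every rank one functor is a retract of one in $\cS$, as we may replace $x$ by $x\oplus x[1]$. Rank one functors are stable under composition with arbitrary endofunctors. Hence every endofunctor of $\cA$ is a retract of an object of $\cS^{*(d+1)}$.

Choose $\Phi_0$ factoring through $\cB$ with $[\Phi_0]=[\id_\cA]$. By Lemma~\ref{lem:thomason}, there are functors $\Phi_1,\dots,\Phi_{4d+4}\simeq\id_\cA$ and cofiber sequences
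\[
x_j\circ\xi_j\xrightarrow{\theta}\Phi_j\to\Phi_{j+1},\qquad[x_j]=0.
\]
Suppose that $\Phi_j\simeq\pi s$, with $s\colon\cA\to\cC_j$ and $\pi\colon\cC_j\to\cA$. Then $\Phi_{j+1}$ is the composite of the functor $\cA\to x_j\dn\pi$, $a\mapsto(\xi_ja,sa,\theta_a)$, with the cofiber functor. By Lemma~\ref{lem:comma}(3), $x_j\dn\pi\simeq u_j\dn\cC_j$ for $u_j=\pi^lx_j$, and $[u_j]=0$.
\end{proof}

\subsection{From retracts to embeddings}

When $\cA=\Perf(k)$ and $s$ and $t$ are points on two curves, the following construction is the one behind the exotic exceptional object of \cite[\S4]{AK}.

\begin{proposition}\label{prop:embed}
Let $s\colon\cA\to\cC$, $t\colon\cA\to\cC'$, and $N\colon\cC\to\cC'$ be functors between saturated categories such that $t^rNs\simeq\id_\cA$. Let
\[
M=tt^rN\times_NNss^r
\]
be the fiber product of the two counits. There is a transformation $\phi\colon t\to Ms$ such that $a\mapsto(ta,sa,\phi_a)$ is an embedding $\cA\to\cC'\dn M$.
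\end{proposition}

\begin{proof}
Fix an equivalence $\iota\colon\id_\cA\to t^rNs$, with adjunct $\eta\colon t\to Ns$. Let $\phi_1=t\iota\colon t\to tt^rNs$. Let $\phi_2\colon t\to Nss^rs$ be $\eta$ followed by the unit of $s$. Both become $\eta$ after composition with the counits, so they define $\phi$.

Fix $a,b\in\cA$, and put
\[
H=\pi_*\Hom(a,b),\qquad H_t=\pi_*\Hom(ta,tb),\qquad H_s=\pi_*\Hom(sa,sb).
\]
Using $\iota$ and the adjunctions, we identify $\pi_*\Hom(ta,-)$ on the objects $Nsb$, $tt^rNsb$, and $Nss^rsb$ with $H$, $H_t$, and $H_s$. The counits induce the maps
\[
\epsilon_t\colon H_t\to H,\quad x\mapsto\eta_b\circ x,\qquad\qquad\epsilon_s\colon H_s\to H,\quad y\mapsto N(y)\circ\eta_a.
\]
These are left inverse to the maps $t\colon H\to H_t$ and $s\colon H\to H_s$. In particular they are surjective, so that $\pi_*\Hom(ta,Msb)=H_t\times_HH_s$. In these terms, the definitions of $\phi_1$ and $\phi_2$ give
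\[
\phi_b\circ x=(x,\,s\epsilon_tx),\qquad M(y)\circ\phi_a=(t\epsilon_sy,\,y).
\]
Consider the difference $\delta\colon H_t\oplus H_s\to H_t\times_HH_s$ of these two maps. It is surjective: if $\epsilon_tx=\epsilon_sy=h$, then $\delta(x,sh-y)=(x,y)$. Its kernel consists of the pairs $(th,sh)$ with $h\in H$. The long exact sequence of \eqref{eqn:hom} now shows that the functor is fully faithful.
\end{proof}

\section{Cubical models for representations of posets}\label{sec:cubical}

In this section $k=\Q$. For a finite poset $I$, let $D(I)$ be the category of $I$-shaped diagrams in $\Perf(\Q)$. It is the bounded derived category of the incidence algebra of $I$, which has global dimension at most $|I|$. The simple representations form a full exceptional collection, and $D(I\times J)\simeq D(I)\otimes D(J)$. We write $P_i$ for the projective representation that corepresents evaluation at $i$.

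\subsection{Diagrams of simplicial complexes}
An \emph{$I$-complex} is a finite simplicial complex $K$ with nonempty subcomplexes $K_i$, $i\in I$, such that $K_i\subset K_j$ for $i\leq j$. The reduced rational chains on the $K_i$ form an object $\tilde C(K)\in D(I)$.

\begin{lemma}\label{lem:realize}
Let $c\geq2$ and let $u\in D(I)$ be a complex of finitely generated projective representations in degrees $c,\dots,2c-1$. Then $u\simeq\tilde C(K)$ for an $I$-complex $K$ of dimension less than $2c$.
\end{lemma}

\begin{proof}
The object $u$ is obtained from $0$ by taking successive cofibers of maps $P_i[n-1]\to u'$ with $c\leq n\leq2c-1$. We realize each stage by an $I$-complex whose terms are $(c-1)$-connected, starting with a point.

Suppose that $u'\simeq\tilde C(K')$. A map $P_i[n-1]\to u'$ is a class in $\tilde H_{n-1}(K'_i;\Q)$, and its cofiber does not change if we multiply the class by a nonzero integer. For a $(c-1)$-connected space, the rational Hurewicz map is bijective in degrees up to $2c-2$. We may therefore assume that the class comes from a map $f\colon S^{n-1}\to K'_i$, which is simplicial for some triangulation of the sphere. Attach the simplicial mapping cone of $f$ to $K'$, and include it in $K'_j$ exactly when $j\geq i$. This has the required effect on $\tilde C$. It preserves the connectivity of the terms and the bound on the dimension.
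\end{proof}

\subsection{Cubical models}
Let $T_m$ be the poset of vertices and edges of the interval $[0,m]$, subdivided at the integers and ordered by \emph{reverse} inclusion. Then $T_m^N$ is the poset of cells of the cubical grid $[0,m]^N$. Let $I^+$ be $I$ with a new greatest element $\infty$, and define
\[
R\colon D(I^+)\to D(I),\qquad R(X)(i)=\fib\big(X(i)\to X(\infty)\big).
\]
Let $p\colon I^+\times T_m^N\to I^+$ be the projection. The left Kan extension $p_!$ is the colimit over $T_m^N$.

The point of the next proposition is that $N$ does not depend on $u$. Its proof uses the standard way of placing a colored simplicial complex in a product of trees.

\begin{proposition}\label{prop:cubical}
Let $\cX$ be a class of objects of $D(I)$ whose homology lies in a fixed finite range of degrees. There are integers $N\geq1$ and $e$ with the following property. For every $u\in\cX$, there are $m\geq1$ and an exceptional object $F\in D(I^+\times T_m^N)$ such that:
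\begin{enumerate}
\item every value of $F$ is $\Q$ or $0$, and $F$ has the value $\Q$ on $\{\infty\}\times T_m^N$;
\item $Rp_!F\simeq u[e]$.
\end{enumerate}
\end{proposition}

\begin{proof}
As the global dimension is finite, we can choose $e$ and $c$ such that Lemma~\ref{lem:realize} applies to $u[e]$ for all $u\in\cX$. Put $N=4c$, and write $u[e]\simeq\tilde C(K)$. After barycentric subdivision, the vertices of $K$ are colored by $1,\dots,2c$ so that the vertices of each simplex have distinct colors. Number the vertices by distinct integers in $[0,m]$, for some $m\geq1$.

For a simplex $\sigma$ of $K$, let $Q(\sigma)\subset[0,m]^N$ be the set of points $(x_j,y_j)_{1\leq j\leq2c}$ such that:
\begin{itemize}
\item $y_j\leq1$ for all $j$, with equality for at least one $j$;
\item if $y_j>0$, then $\sigma$ has a vertex of color $j$, and $x_j$ is the number of that vertex.
\end{itemize}
This is a subcomplex of the grid. We have $Q(\sigma)\cap Q(\sigma')=Q(\sigma\cap\sigma')$, where $Q(\emptyset)=\emptyset$. For $\sigma\neq\emptyset$, the space $Q(\sigma)$ is contractible. To see this, first move each $x_j$ linearly to the number of the vertex of $\sigma$ of color $j$, or to $0$ if there is none. Then move $y_j$ linearly to $1$ for each color $j$ of $\sigma$.

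Let $Q_i$ be the union of the $Q(\sigma)$ with $\sigma\in K_i$. By the formula for intersections, $Q_i$ is the homotopy colimit of the $Q(\sigma)$ over the poset of nonempty simplices of $K_i$. Hence $Q_i\simeq K_i$ as $I$-shaped diagrams of spaces. Put $Q_\infty=[0,m]^N$ and
\[
S=\{(i,\gamma):\gamma\subset Q_i\}\subset I^+\times T_m^N.
\]
This subset is closed upwards. Left Kan extension from $S$ is therefore extension by zero, and it is fully faithful. Let $F$ be the extension of the constant diagram $\Q$. Then (1) holds and $\End(F)\simeq C^*(S;\Q)$. The inequalities $(i,\gamma)\leq(\infty,\gamma)$ deform $S$ onto $\{\infty\}\times T_m^N$, which is contractible, so $F$ is exceptional. Finally, $p_!F$ is the diagram $i\mapsto C_*(Q_i;\Q)$, and $Q_\infty$ is contractible. This gives (2).
\end{proof}

\begin{corollary}\label{cor:poset}
Every exceptional category over $\Q$ embeds in $D(I)$ for some finite poset $I$.
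\end{corollary}

\begin{proof}
We use induction on the length of a full exceptional collection. By Lemma~\ref{lem:comma}(1,2), it suffices to treat $u\dn D(I)$ with $u\in D(I)$. By Proposition~\ref{prop:cubical}, $u\simeq Rp_!F$ for an exceptional object $F$ of $D(J)$, where $J=I^+\times T_m^N$. The left adjoint of $R$ is extension by zero, which is fully faithful, so $R^r$ is fully faithful too. Lemma~\ref{lem:comma} gives
\[
u\dn D(I)\simeq p_!F\dn R^r\hookrightarrow p_!\dn D(I^+)\simeq D(J)\dn p^*.
\]
The last category is $D(J\sqcup I^+)$, where $J\sqcup I^+$ is ordered as the mapping cylinder of $p$: for $x\in J$ and $i\in I^+$, we have $x<i$ if and only if $p(x)\leq i$.
\end{proof}

\section{The lifting theorem}\label{sec:lifting}

In this section we prove Theorem~\ref{thm:intro-lifting}. We work over $\Q$ until \S\ref{sub:fields}.

\subsection{Folding zigzags}\label{sub:fold}
Let $\rho_0,\rho_1\colon\cV\to\cE$ be functors between exceptional categories. Let $\Zig_m$ be the category whose objects $X$ consist of $E_1,\dots,E_m\in\cE$, $V_0,\dots,V_m\in\cV$, and maps
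\[
E_j\to\rho_0V_j\oplus\rho_1V_{j-1},\qquad1\leq j\leq m.
\]
It is a comma category with components $\cE^m$ and $\cV^{m+1}$. Define an exceptional category, independent of $m$, by
\[
\cW=(\cE\otimes\cL)\dn\Psi,\qquad\Psi=(\rho_0\otimes\id)\oplus(\rho_1\otimes\tau)\colon\cV\otimes\cL\to\cE\otimes\cL.
\]
Let $v\colon\cW\to\cV\otimes\cL$ be the projection. For $X\in\Zig_m$ and $M\in\cL_0$, put
\[
E=\bigoplus_{j=1}^mE_j\boxtimes\tau^jM,\qquad V=\bigoplus_{j=0}^mV_j\boxtimes\tau^jM.
\]
With the convention $V_{-1}=V_{m+1}=0$, we have $\Psi V=\bigoplus_{j=0}^{m+1}(\rho_0V_j\oplus\rho_1V_{j-1})\boxtimes\tau^jM$. The structure maps of $X$ therefore give a map $E\to\Psi V$. This defines a functor
\[
h_m\colon\Zig_m\otimes\cL_0\to\cW.
\]

\begin{lemma}\label{lem:fold}
The functor $h_m$ is fully faithful.
\end{lemma}

\begin{proof}
It suffices to consider objects $X\boxtimes M$ and $X'\boxtimes M'$. For $i\neq j$, the complexes $\tau^iM$ and $\tau^jM'$ have disjoint supports, while $\Hom(\tau^jM,\tau^jM')\simeq\Hom(M,M')$. So $h_m$ identifies each of the three terms of \eqref{eqn:hom} for $\cW$ with the corresponding term for $\Zig_m$, tensored with $\Hom(M,M')$.
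\end{proof}

Suppose that we are also given functors $f\colon\cE\to\cC$ and $g\colon\cV\to\cC$, and transformations $\alpha_i\colon f\rho_i\to g$ for $i=0,1$. The structure maps, followed by $(\alpha_0,-\alpha_1)$, define functors to $\cC$ on $\Zig_m$ and on $\cW$:
\[
\Tot(X)=\cofib\Big(\bigoplus_jfE_j\to\bigoplus_jgV_j\Big),\qquad
\Tot_\cW(E,V,\phi)=\cofib\big((f\otimes\Gamma)E\to(g\otimes\Gamma)V\big).
\]
The second formula uses the equivalence $\Gamma\tau\simeq\Gamma$, and the iterates of this equivalence give
\begin{equation}\label{eqn:tot}
\Tot_\cW\circ\, h_m\simeq\Tot\otimes\,\Gamma.
\end{equation}

If $X$ is exceptional, then $h_m(X\boxtimes\cO_0)$ has the same endomorphisms as $\cO_0$. The next lemma removes the extra ones. Let $o=\cO_0^{\boxtimes N}\in\cL^{\otimes N}=\Perf((\PP^1)^N)$.

\begin{lemma}\label{lem:pin}
Let $\cW'$ be an exceptional category and $\lambda\colon\cW'\to\cL^{\otimes N}$ a functor. Let $h\colon\cL_0^{\otimes N}\to\cW'$ be fully faithful. Suppose that $\lambda h$ is the direct sum of the inclusion and of a functor whose values are supported away from the origin. If $\phi\colon o\to\lambda h(o)$ is the inclusion of the first summand, then $(\Q,h(o),\phi)$ is an exceptional object of $o\dn\lambda$.
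\end{lemma}

\begin{proof}
The first map and the composite in
\[
\End(o)\to\End(h(o))\to\Hom(o,\lambda h(o))
\]
are equivalences, so the second map is one too. Now apply \eqref{eqn:hom}.
\end{proof}

Note that the exceptional category $o\dn\lambda$ does not depend on $h$.

\subsection{Bounded classes}
We call a class $\cX$ of objects in a saturated category \emph{bounded} if, for each object $a$, the homology of $\Hom(a,x)$ lies in a finite range of degrees independent of $x\in\cX$. In $D(I)$, this is the hypothesis of Proposition~\ref{prop:cubical}. Functors between saturated categories preserve bounded classes, since they have left adjoints. If $\cX$ and $\cX'$ are bounded, so is $\cX*\cX'$. Hence a class is bounded as soon as its components in a semiorthogonal decomposition are.

\begin{proposition}\label{prop:bounded}
Let $\cX$ be a bounded class in an exceptional category $\cC$. There are an exceptional category $\cY$, functors $\Theta\colon\cY\to\cC$ and $\rk\colon\cY\to\Perf(\Q)$, and a bounded class $\cX'$ of exceptional objects of $\cY$, such that $\rk(y)\simeq\Q$ for all $y\in\cX'$ and every object of $\cX$ is equivalent to $\Theta(y)$ for some $y\in\cX'$.
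\end{proposition}

\begin{proof}
By Corollary~\ref{cor:poset}, $\cC$ is a retract of some $D(I)$, so we may assume that $\cC=D(I)$. Let $N$ and $e$ be as in Proposition~\ref{prop:cubical}.

Apply \S\ref{sub:fold} with $\cE=\cV=\Perf(\Q)$, taking $\rho_i$, $f$, $g$, and $\alpha_i$ to be identities. Then $\Zig_m=D(T_m)$, and $\Tot$ is the colimit over $T_m$. Put
\[
\cW'=D(I^+)\otimes\cW^{\otimes N},\qquad\lambda=\mathrm{ev}_\infty\otimes v^{\otimes N}\colon\cW'\to\cL^{\otimes N},\qquad\cY=o\dn\lambda.
\]
Let $\rk$ be the first projection of $\cY$. Let $\Theta$ be the second projection followed by $(R\otimes\Tot_\cW^{\otimes N})[-e]$.

Given $u\in\cX$, choose $m$ and $F$ as in Proposition~\ref{prop:cubical}, and consider
\[
h\colon\cL_0^{\otimes N}\xrightarrow{F\boxtimes-}D(I^+)\otimes\big(D(T_m)\otimes\cL_0\big)^{\otimes N}\xrightarrow{\id\otimes h_m^{\otimes N}}\cW'.
\]
This functor is fully faithful, by Lemma~\ref{lem:fold} and because $F$ is exceptional. By Proposition~\ref{prop:cubical}(1), $\lambda h$ is the direct sum of the translations by the vectors in $\{0,\dots,m\}^N$. So Lemma~\ref{lem:pin} provides an exceptional object $y=(\Q,h(o),\phi)$ of $\cY$. By \eqref{eqn:tot},
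\[
\Theta(y)\simeq Rp_!F[-e]\simeq u.
\]

It remains to see that the objects $y$ form a bounded class. The decompositions of $D(I^+)$ by simple representations and of $\cW$ as a comma category induce a semiorthogonal decomposition of $\cW'$ into copies of $\cL^{\otimes N}$. By Proposition~\ref{prop:cubical}(1), the components of $h(o)$ are direct sums of skyscraper sheaves in degree zero. Such sums form a bounded class.
\end{proof}

\subsection{Objects of arbitrary amplitude}
We now cut a long complex into short pieces, lift the pieces compatibly, and fold the resulting zigzag.

\begin{theorem}\label{thm:rational}
Let $\cC$ be an exceptional category over $\Q$. There are an exceptional category $\cY$ and a functor $\Theta\colon\cY\to\cC$ such that every object of $\cC$ is the image of an exceptional object.
\end{theorem}

\begin{proof}
As before, we may assume that $\cC=D(I)$. Apply Proposition~\ref{prop:bounded} to the class of representations of $I$, placed in degree zero. We obtain an exceptional category $\cE$, a functor $f\colon\cE\to\cC$, and a bounded class $\cX_1$ of exceptional objects.

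Let $\cC_2$ be the comma category whose objects consist of $x,x'\in\cE$, $b\in\cC$, and a map $fx\oplus fx'[1]\to b$. It is exceptional. The objects with $x,x'\in\cX_1$, and with the homology of $b$ in degrees $0$ and $1$, form a bounded class. Apply Proposition~\ref{prop:bounded} to this class. We obtain an exceptional category $\cV$ and functors $\Theta_2\colon\cV\to\cC_2$ and $\rk\colon\cV\to\Perf(\Q)$.

Let $\rho_0$, $\rho_1$, and $g$ be the composites of $\Theta_2$ with the functors $x$, $x'[1]$, and $b$ on $\cC_2$. They come with transformations $\alpha_i\colon f\rho_i\to g$. Let $\cW$ be the category attached to these data in \S\ref{sub:fold}, and put
\[
\lambda=(\rk\otimes\id)\circ v\colon\cW\to\cL,\qquad\cY=\cO_0\dn\lambda.
\]
Let $\Theta$ be the projection to $\cW$ followed by $\Tot_\cW$.

Let $u\in\cC$. Shifts of exceptional objects are exceptional, so we may assume that $u$ is a complex of representations $u_m\to\dots\to u_0$. Let $z_j\subset u_j$ be the cycles, with $z_{m+1}=u_{m+1}=0$. Let $b_j\subset u$ be the subcomplex $u_{j+1}\to z_j$ in degrees $j+1$ and $j$. The inclusions of $z_j[j]$ in $b_j$ and $b_{j-1}$, taken with opposite signs, give an exact sequence of complexes
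\begin{equation}\label{eqn:windows}
0\to\bigoplus_{j=1}^mz_j[j]\to\bigoplus_{j=0}^mb_j\to u\to0.
\end{equation}
For $0\leq j\leq m+1$, choose $x_j\in\cX_1$ and an equivalence $fx_j\simeq z_j$. For $0\leq j\leq m$, choose an exceptional object $y_j\in\cV$ with $\rk(y_j)\simeq\Q$ and
\[
\Theta_2(y_j)\simeq\big(x_j,\ x_{j+1},\ z_j\oplus z_{j+1}[1]\to b_j[-j]\big).
\]
Put $E_j=x_j[j]$ and $V_j=y_j[j]$. The equivalences $E_j\simeq\rho_0V_j$ and $E_j\simeq\rho_1V_{j-1}$ define an object $X\in\Zig_m$, and $\Tot(X)\simeq u$ by \eqref{eqn:windows}.

All the $E_j$ and $V_j$ are exceptional. By \eqref{eqn:hom}, $\End(X)$ is therefore the fiber of the coboundary map $\Q^{2m+1}\to\Q^{2m}$ of a path with $2m+1$ vertices. Thus $X$ is exceptional, and $h=h_m(X\boxtimes-)\colon\cL_0\to\cW$ is fully faithful. Since $\lambda h(M)\simeq\bigoplus_{j=0}^m\tau^jM[j]$, Lemma~\ref{lem:pin} gives an exceptional object of $\cY$ lying over $h(\cO_0)$. By \eqref{eqn:tot}, its image under $\Theta$ is $u$.
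\end{proof}

\subsection{Finitely generated fields}\label{sub:fields}
Let $k$ be a finitely generated field of characteristic zero.

\begin{lemma}\label{lem:spread}
Let $\cC$ be an exceptional category over $k$. There are an exceptional category $\cC'$ over $\Q$ and an essentially surjective $\Q$-linear functor $\cC'\to\cC$.
\end{lemma}

\begin{proof}
By resolution of singularities, $k$ is the function field of a smooth projective $\Q$-scheme $S$. The functor $\Perf(S)\to\Perf(k)$ is a Verdier quotient, and tensor products preserve exact sequences of categories \cite[\S5.3]{HSS}. So for every $\Perf(S)$-linear category $\tilde\cC$, the functor
\[
q\colon\tilde\cC\to\tilde\cC_k=\tilde\cC\otimes_{\Perf(S)}\Perf(k)
\]
is a Verdier quotient up to idempotent completion. A dense stable subcategory is determined by its image in $K_0$ \cite[Theorem 2.1]{Thomason}. Hence, if $K_0(q)$ is surjective, then $q$ is essentially surjective and is a Verdier quotient.

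We claim that there is such a $\tilde\cC$, saturated over $\Q$, with $\tilde\cC_k\simeq\cC$ and $K_0(q)$ surjective. Write $\cC=u\dn\cC_0$ and assume by induction that $\tilde\cC_0$ has been found. Lift $u$ to an object of $\tilde\cC_0$, that is, to a $\Perf(S)$-linear functor $\tilde u\colon\Perf(S)\to\tilde\cC_0$. Base change preserves semiorthogonal decompositions and their gluing functors, so $\tilde\cC=\tilde u\dn\tilde\cC_0$ has the required properties.

Choose a finitely generated subgroup $\Pi\subset K_0(\tilde\cC)$ that surjects onto $K_0(\cC)$. The sequence
\[
K_0(\ker q)\to K_0(\tilde\cC)\to K_0(\cC)
\]
is exact. So every object of $\cC$ has a lift whose class is in $\Pi$: take any lift and add a suitable object of $\ker q$. Now apply Corollary~\ref{cor:cover} to $\tilde\cC$ over $\Q$.
\end{proof}

\begin{theorem}\label{thm:lifting}
Let $\cC$ be a saturated category over $k$ and let $\Pi\subset K_0(\cC)$ be a finitely generated subgroup. There are an exceptional category $\cY$ over $k$ and a functor $\Theta\colon\cY\to\cC$ such that every object with class in $\Pi$ is equivalent to $\Theta(y)$ for an exceptional object $y$.
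\end{theorem}

\begin{proof}
Compose the functors given by Corollary~\ref{cor:cover}, Lemma~\ref{lem:spread}, and Theorem~\ref{thm:rational}. We get an exceptional category $\cY_0$ over $\Q$ and a $\Q$-linear functor $\Theta_0\colon\cY_0\to\cC$, under which every object with class in $\Pi$ is the image of an exceptional object. Let $\Theta$ be the $k$-linear extension of $\Theta_0$ to $\cY=\cY_0\otimes_\Q k$. If $y\in\cY_0$ is exceptional, then so is $y\otimes k$, and $\Theta(y\otimes k)\simeq\Theta_0(y)$.
\end{proof}

\begin{remark}
The restriction to a finitely generated subgroup is necessary, since $K_0(\cY)$ is finitely generated.
\end{remark}

\section{Universal categories}\label{sec:universal}

\subsection{The embedding theorem}
We keep the assumption that $k$ is a finitely generated field of characteristic zero.

\begin{proposition}\label{prop:allretracts}
Let $\cC$ be a saturated category over $k$. There is a saturated category, with a semiorthogonal decomposition into copies of $\cC$, in which every saturated retract of $\cC$ embeds.
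\end{proposition}

\begin{proof}
Put $\cC'=\cC\otimes\cL$ and $N=\id_\cC\otimes N_0$, where $N_0\colon\cL\to\cL$ is the functor $\Gamma(-)\otimes\cO[1]$. Apply Theorem~\ref{thm:lifting} to $\Fun(\cC',\cC')$ and the subgroup generated by $[N]$. We obtain a functor $\Theta\colon\cY\to\Fun(\cC',\cC')$, or equivalently $\bar\Theta\colon\cY\otimes\cC'\to\cC'$. Put
\[
\cZ=\cC'\dn\bar\Theta.
\]
Since $\cL$ and $\cY$ are exceptional, $\cZ$ has a semiorthogonal decomposition into copies of $\cC$.

Let $M'$ be any endofunctor of $\cC'$ with $[M']=-[N]$, and choose an exceptional object $y$ with $\Theta(y)\simeq M'$. Then $y\boxtimes-\colon\cC'\to\cY\otimes\cC'$ is an embedding whose composite with $\bar\Theta$ is $M'$. By Lemma~\ref{lem:comma}(1), $\cC'\dn M'$ embeds in $\cZ$. It therefore suffices to embed each retract of $\cC$ in a category of this form.

Let $s\colon\cA\to\cC$ and $\pi\colon\cC\to\cA$ satisfy $\pi s\simeq\id_\cA$. For $i=0,1$, define functors $\cA\to\cC'$ by
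\[
s_i=s(-)\boxtimes\cO_i,\qquad t_i=\pi^l(-)\boxtimes\cO_i.
\]
Since $\Hom(\cO_0,N_0\cO_0)\simeq\Hom(\cO_0,\cO[1])\simeq k$, we have $t_0^rNs_0\simeq\pi s\simeq\id_\cA$. Proposition~\ref{prop:embed} embeds $\cA$ in $\cC'\dn M$, where
\[
[M]=[t_0t_0^rN]+[Ns_0s_0^r]-[N].
\]
Put $M''=(t_1t_1^rN\oplus Ns_1s_1^r)[1]$ and $M'=M\oplus M''$. As $[\cO_0]=[\cO_1]$ in $K_0(\PP^1)$, we have $[M']=-[N]$. As $\cO_0$ and $\cO_1$ are orthogonal, $t_0^rt_1$ and $s_1^rs_0$ vanish, and so does $t_0^rM''s_0$. By \eqref{eqn:hom}, the functor $a\mapsto(t_0a,s_0a,(\phi_a,0))$ is an embedding of $\cA$ in $\cC'\dn M'$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\cB$ be a saturated category over $k$ and let $d\geq0$. There is a saturated category $\cZ$, with a semiorthogonal decomposition into copies of $\cB$ and $\Perf(k)$, that has the following property. If $\cA$ is saturated, $\dim\cA\leq d$, and $\cU(\cA)$ is a direct summand of $\cU(\cB)$, then $\cA$ embeds in $\cZ$.
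\end{theorem}

\begin{proof}
Put $\cZ_0=\cB$. Given $\cZ_j$, let $\Theta_j\colon\cY_j\to\cZ_j$ be provided by Theorem~\ref{thm:lifting} for $\Pi=0$, and put $\cZ_{j+1}=\Theta_j\dn\cZ_j$. Each $\cZ_j$ has a semiorthogonal decomposition into $\cB$ and copies of $\Perf(k)$.

Given $\cA$, let $\cC_j$ and $u_j$ be as in Proposition~\ref{prop:retract}. We show by induction that there is an embedding $i_j\colon\cC_j\to\cZ_j$, starting with $i_0=\id_\cB$. The object $i_ju_j$ has class zero, so it is $\Theta_j(y)$ for an exceptional object $y$. By Lemma~\ref{lem:comma}(1,2),
\[
\cC_{j+1}=u_j\dn\cC_j\simeq\Theta_j(y)\dn i_j\hookrightarrow\Theta_j\dn\cZ_j=\cZ_{j+1}.
\]
It follows that $\cA$ is a retract of $\cZ_{4d+4}$, which does not depend on $\cA$. We conclude by Proposition~\ref{prop:allretracts}.
\end{proof}

This proves that (2) implies (1) in Theorem~\ref{thm:intro-main}. Conversely, if every $\cA_i$ embeds in $\cZ$, then every $\cA_i$ is a retract of $\cZ$, and (2) holds with $\cB=\cZ$ and the bound $\dim\cZ$.

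\begin{remark}
Some restriction on the field is needed. Exceptional objects are rigid, so a saturated category over $\mathbb C$ has only countably many of them up to equivalence, as one sees from the moduli stack of objects \cite{TVa}. On the other hand, noncommutative planes provide uncountably many nonisomorphic endomorphism algebras of exceptional triples. So Theorem~\ref{thm:main} fails over $\mathbb C$ for $\cB=\Perf(\mathbb C)^3$ and $d=2$. Our proof does not apply in positive characteristic.
\end{remark}

\subsection{Universal varieties}
We use two theorems of Orlov \cite[Theorems 4.15 and 5.8]{Orlov}. The class of saturated categories that embed in $\Perf(X)$ for some smooth projective $X$ is closed under gluing. Moreover, every exceptional category embeds in $\Perf(X)$ for a smooth projective rational variety $X$ with a full exceptional collection.

\begin{corollary}
Let $Y$ be a smooth projective variety over $k$ and let $n\geq0$. There is a smooth projective $k$-scheme $X$ such that $\Perf(Y')$ embeds in $\Perf(X)$ for every smooth projective variety $Y'$ of dimension at most $n$ whose noncommutative motive is a direct summand of that of $Y$.
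\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $\cB=\Perf(Y)$ and $d=2n$, and then the first of Orlov's theorems.
\end{proof}

\begin{corollary}\label{cor:collections}
For every $r\geq1$, there is a smooth projective rational variety $X_r$ over $k$ such that every proper category over $k$ with a full exceptional collection of length $r$ embeds in $\Perf(X_r)$.
\end{corollary}

\begin{proof}
These categories have dimension at most $r-1$ and the same motive as $\cB=\Perf(k)^r$. For this $\cB$, the category $\cZ$ of Theorem~\ref{thm:main} is exceptional.
\end{proof}

\begin{corollary}\label{cor:phantoms}
For every $d\geq0$, there is a smooth projective rational variety $X$ over $\Q$ such that every phantom over $\overline{\Q}$ of dimension at most $d$ embeds in $\Perf(X_{\overline{\Q}})$. This applies to every finite product of phantoms that occur in smooth projective $\overline{\Q}$-varieties of dimension at most $d/2$.
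\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main} with $k=\Q$ and $\cB=0$, and embed the exceptional category $\cZ$ in $\Perf(X)$.

Let $\cP$ be a phantom over $\overline{\Q}$ with $\dim\cP\leq d$. Saturated categories descend along filtered colimits of rings \cite{Toen}, so $\cP$ has a saturated model $\cP_F$ over a number field $F$. The relation $[\id]=0$ and the bound on the dimension involve finitely many objects and maps. After enlarging $F$, they hold for $\cP_F$.

Now regard $\cP_F$ as a category over $\Q$. It is saturated, since $F$ is \'etale over $\Q$, and its identity functor still has class zero. The identity of $\Perf(F)$ is a retract of the functor $F\otimes_\Q-$, which has rank one over $\Q$. So the dimension of $\cP_F$ over $\Q$ is at most $d$, and $\cP_F$ embeds in $\Perf(X)$. Finally, $\cP$ is a factor of $\cP_F\otimes_\Q\overline{\Q}$.

The last assertion follows from the properties of the dimension listed after Definition~\ref{dfn:dim}.
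\end{proof}

\begin{corollary}\label{cor:algebras}
For all $r\geq1$ and $d\geq0$, there is a finite poset $I$ such that $\Perf(\Lambda)$ embeds in $D(I)$ for every finite-dimensional $\Q$-algebra $\Lambda$ of global dimension at most $d$ with $\Lambda/\mathrm{rad}\,\Lambda\simeq\Q^r$.
\end{corollary}

\begin{proof}
Let $e_1,\dots,e_r$ be a complete set of primitive orthogonal idempotents. The minimal projective bimodule resolution of $\Lambda$ has length at most $d$, and its terms are finite sums of the bimodules $\Lambda e_i\otimes e_j\Lambda$ \cite[\S1.5]{Happel}. Hence $\dim\Perf(\Lambda)\leq d$. Grouping the terms according to $i$ shows that the class of the identity is that of a functor factoring through $\cB=\Perf(\Q)^r$. Apply Theorem~\ref{thm:main} and Corollary~\ref{cor:poset}.
\end{proof}

\subsection{Positive functionals on secondary $K$-theory}
In this subsection $k$ is again an arbitrary field. Recall that $K_0^{(2)}(k)$ is generated by the classes of saturated categories, with the relation $[\cC]=[\cA]+[\cC/\cA]$ for each embedding $\cA\to\cC$. We write $1$ for the class of $\Perf(k)$. A group homomorphism $\mu\colon K_0^{(2)}(k)\to\mathbb R$ is \emph{positive} if $\mu([\cA])\geq0$ for all $\cA$. The total dimension of Hochschild homology is an example.

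\begin{theorem}\label{thm:states}
Let $\mu$ be positive. If $\cU(\cA)$ is a direct summand of $\cU(\cB)$, then $\mu([\cA])\leq\mu([\cB])$. In particular, $\mu$ vanishes on the kernel of $K_0^{(2)}(k)\to K_0(\Mot^\sat(k))$.
\end{theorem}

\begin{proof}
Let $d=\dim\cA$, and let $\cQ$ be any saturated category such that $\cU(\cA)$ is a direct summand of $\cU(\cQ)$. Proposition~\ref{prop:retract}, applied to $\cB$ and to $\cQ$, gives factorizations of the identity
\[
\cA\xrightarrow{s}\cC\xrightarrow{\pi}\cA,\qquad\cA\xrightarrow{s'}\cC'\xrightarrow{\pi'}\cA,
\]
with $[\cC]=[\cB]+4d+4$ and $[\cC']=[\cQ]+4d+4$. Apply Proposition~\ref{prop:embed} with $t=(\pi')^l$ and $N=s'\pi$, and let $\cQ'$ be the quotient of $\cC'\dn M$ by $\cA$. Then
\[
[\cQ']=[\cQ]+\big([\cB]-[\cA]+8d+8\big).
\]
The motive $\cU(\cQ')$ is the cofiber of $(t,s)\colon\cU(\cA)\to\cU(\cC')\oplus\cU(\cC)$. The map $(\id,-t\pi)$ exhibits $\cU(\cC')$ as a direct summand of this cofiber. So $\cU(\cA)$ is a direct summand of $\cU(\cQ')$, and the construction can be repeated indefinitely, starting from $\cQ=\cB$. Since $\mu$ is positive, it follows that
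\[
\mu([\cA])\leq\mu([\cB])+(8d+8)\,\mu(1).
\]
Replacing $\cA$ and $\cB$ by $\cA^n$ and $\cB^n$ does not change $d$. Dividing by $n$ and letting $n$ tend to infinity proves the first assertion.

The objects $\cU(\cA)$ generate $\Mot^\sat(k)$ as a thick subcategory, and the mapping spectra between them are connective. By Bondarko's theory of weight structures \cite[\S\S4.3, 5.2, 5.3]{Bondarko}, $K_0(\Mot^\sat(k))$ is then the split Grothendieck group of the additive category of their retracts. So if $[\cA]-[\cB]$ maps to zero, there is a saturated category $\cD$ with $\cU(\cA\times\cD)\simeq\cU(\cB\times\cD)$. The first assertion, applied in both directions, gives $\mu([\cA])=\mu([\cB])$.
\end{proof}

\end{document}
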